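\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1: }}{\hfill$\Box$\bigskip}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title{Nearly Optimal Error Resilient Space Partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $f(d,k)$ be the largest distance that can be kept between tiles of the same color, when $\R^d$ is partitioned into connected tiles of volume at most $1$, colored in $k$ colors. This quantity measures how much noise a rounding scheme can tolerate, given one of $k$ possible hints. Dunkelman et al.\ showed that for the minimal number of colors, $k=d+1$, it lies between $\Omega(1/d)$ and $O(\log d/\sqrt d)$, and found its asymptotics as $k\to\infty$ for $d=2,3,8,24$.

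We improve both bounds for $d+1$ colors, showing that $f(d,d+1)$ lies between $\Omega(1/\sqrt d)$ and $O(\log\log d/\sqrt d)$. More generally, we determine $f(d,k)$ up to a factor of $O(\log\log d)$ for all $k\ge d+1$, and up to an absolute constant factor for all $k\ge d\ln d$. We also express its exact asymptotics as $k\to\infty$, in every dimension, in terms of the optimal sphere packing density. The main construction interleaves random partitions of many different scales. The upper bound combines a degree argument with the heat flow.
\end{abstract}

\section{Introduction}

Every partition of $\R^d$ into bounded tiles defines a rounding scheme, in which a point is replaced by a representative of its tile. Such a scheme is necessarily sensitive to noise near the boundaries of the tiles. Dunkelman, Geyzel, Keller, Keller, Ronen, Shamir and Tessler~\cite{DGK} proposed to overcome this by coloring the tiles, so that tiles of the same color are at distance at least $t$. The color of a point, together with a measurement of the point with error less than $t/2$, then determines its tile.

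Following~\cite{DGK}, we denote by $f(d,k)$ the supremum of the values of $t$ that can be achieved with $k$ colors and connected tiles of volume at most $1$. It was shown in~\cite{DGK} that $d+1$ colors are necessary and sufficient for separating uniformly bounded tiles by a positive distance, and that
\begin{equation}\label{eq:old}
\Omega\left(\frac1d\right)\le f(d,d+1)\le O\left(\frac{\log d}{\sqrt d}\right).
\end{equation}

The gap in~(\ref{eq:old}) reflects a conflict between two requirements. To use only $d+1$ colors, the tiles must fit together exactly, and the known ways to arrange this are based on cubes. To obtain a large separation, one would like the tiles to be round, since a unit cube has surface area $2d$, while a ball of the same volume has surface area $O(\sqrt d)$. Random partitions have round tiles, but $d+1$ of them leave part of the space uncovered. We show that the two requirements can be met together. The uncovered part is so sparse that it can be cut into pieces of small volume by much coarser random partitions, and this can be repeated, in the same $d+1$ colors, until nothing is left.

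\subsection{Our results}

\paragraph{Any number of colors.} Our main result holds in the whole range of the parameters.

\begin{theorem}\label{thm:main}
There are absolute constants $c,C>0$ such that for all $d\ge1$ and $k\ge d+1$,
\[
c\sqrt d\left(\Big(\frac{2k}{d}\Big)^{1/d}-1\right)\ \le\ f(d,k)\ \le\ C\sqrt d\left(\Big(\frac{2k\ln(3d)}{d}\Big)^{1/d}-1\right).
\]
In particular, the two bounds agree up to an absolute constant factor whenever $k\ge d\ln d$, and
\[
\Omega\left(\frac{1}{\sqrt d}\right)\le f(d,d+1)\le O\left(\frac{\log\log d}{\sqrt d}\right).
\]
\end{theorem}

Thus, the lower bound in~(\ref{eq:old}) can be increased by a factor of $\sqrt d$, and the upper bound in~(\ref{eq:old}) is not tight either. We do not know whether the remaining factor $\log\log d$ is needed. It can be removed from the upper bound for tiles of diameter $O(\sqrt d)$ (Proposition~\ref{prop:diam}), but the tiles we construct have a much larger diameter.

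\paragraph{Many colors.} The limit of $f(d,k)/k^{1/d}$ was determined in~\cite[Theorem~1.2]{DGK} for $d=2,3,8,24$. The constructions there imitate particular optimal sphere packings. We show that any packing can be imitated, and so the limit exists in every dimension. Let $v_d$ be the volume of the unit ball and $\delta_d$ the maximal density of a sphere packing in $\R^d$.

\begin{theorem}\label{thm:asymptotic}
For every $d\ge1$, we have $\lim_{k\to\infty} f(d,k)/k^{1/d}=2(\delta_d/v_d)^{1/d}$.
\end{theorem}

Table~\ref{tab:summary} summarizes our bounds.

\begin{table}[tb]
\centering
\renewcommand{\arraystretch}{1.45}
\begin{tabular}{|c|c|c|c|}
\hline
Scenario & Lower bound on $t$ & Upper bound on $t$ & Source\\
\hline\hline
$k=d+1$, earlier & $\Omega(1/d)$ & $O(\log d/\sqrt d)$ & \cite{DGK}\\
\hline
$k=d+1$ & $\Omega(1/\sqrt d)$ & $O(\log\log d/\sqrt d)$ & Sec.~\ref{ssec:multi}, \ref{ssec:heat}\\
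\hline
$d<k\le d\ln d$ & $\Omega(\log(2k/d)/\sqrt d)$ & $O(\log\log d/\sqrt d)$ & Sec.~\ref{ssec:multi}, \ref{ssec:heat}\\
\hline
$k\ge d\ln d$ & \multicolumn{2}{c|}{$\Theta\big(\sqrt d\,((2k/d)^{1/d}-1)\big)$} & Sec.~\ref{ssec:allk}, \ref{ssec:heat}\\
\hline
$d$ fixed, $k\to\infty$ & \multicolumn{2}{c|}{$(2+o(1))(\delta_d k/v_d)^{1/d}$} & Sec.~\ref{ssec:packing}, \cite{DGK}\\
\hline
\end{tabular}
\caption{Bounds on the distance $t$ between tiles of the same color}
\label{tab:summary}
\end{table}

\subsection{Related work}

If tiles of the same color are at distance at least $t$, then an open ball of radius $t/2$ meets at most $k$ tiles. Partitions with the latter property were studied under the names \emph{sparse partitions}~\cite{Jia,Fil20}, \emph{consistent hashing}~\cite{Czumaj} and \emph{secluded partitions}~\cite{VW22,VW23}. The constructions with $k=d+1$ in~\cite{Czumaj,VW22} are based on cubes, and give the same order $1/d$ as~(\ref{eq:old}). In the other direction, Filtser~\cite{Fil20} and Vander Woude et al.~\cite{VW23} used the Brunn--Minkowski inequality. In particular, it is shown in~\cite{VW23} that some ball of radius $r$ meets at least $(1+rv_d^{1/d})^d$ tiles if the tiles have volume at most $1$, and at least $(1+2r/\Delta)^d$ tiles if they have diameter at most $\Delta$. Our upper bounds make no use of the colors, and they improve both of these results when $k$ is nearly linear in $d$.

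Our building block is the random ball carving of Charikar et al.~\cite{CCGGP}, performed on a torus, in the spirit of the spherical cubes of Kindler et al.~\cite{KORW}. Covering a space by the cores of independent random partitions is a standard technique; see, e.g., the sparse covers of Filtser~\cite{Fil19}. Apart from the connectedness of the tiles, it gives $t=\Omega(1/\sqrt d)$ with $O(d\log d)$ colors, and the lower bound of Theorem~\ref{thm:main} once $k\ge d\log^2 d$. What is new in the lower bound is the range of fewer colors, down to $d+1$. We also use the classical device of staggering the boundaries of different colors, as in Ostrand~\cite{Ostrand}.

The upper bound estimates the Jacobian of a surjective map built by averaging, an idea familiar from the barycenter method of Besson, Courtois and Gallot~\cite{BCG}. The vector fields we average are of the type used by Kim and Milman~\cite{KM}, and the gradient estimate for them is the Euclidean case of an inequality of Hamilton~\cite{Hamilton}.

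\subsection{Organization of the paper}

Section~\ref{sec:setting} fixes the setting and lists the known results we use. In Section~\ref{sec:upper} we prove the upper bound of Theorem~\ref{thm:main}. In Section~\ref{sec:lower} we present the constructions, which prove the lower bound of Theorem~\ref{thm:main} and Theorem~\ref{thm:asymptotic}. We conclude with open problems in Section~\ref{sec:open}.

\section{Our Setting}\label{sec:setting}

\subparagraph*{Tilings.} As in~\cite{DGK}, a tiling is a cover of $\R^d$ by closed, bounded and connected sets with disjoint interiors. The tiles we construct are finite unions of boxes and have connected interiors. Hence, they give a partition into connected sets, however the common boundaries are distributed. The function $f(d,k)$ is non-decreasing in $k$.

\subparagraph*{Notation.} We write $\lambda$ for volume, $|\cdot|$ for the Euclidean norm, and $B(x,r)$ for an open ball. The distance to the empty set is $\infty$. The letters $c,C$ denote positive absolute constants, whose values may change from line to line. We use the standard estimate
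\begin{equation}\label{eq:ball}
2/\sqrt d\le v_d^{1/d}\le 5/\sqrt d .
\end{equation}

\subparagraph*{Known results we use.} We need three facts about $f$, and the Minkowski--Hlawka theorem.

\begin{theorem}[{\cite[Theorem~1.1 and Sections~4.1, 4.2]{DGK}}]\label{thm:known}
For all $d\ge1$ and $k\ge d+1$:
\[
\text{\rm(a) } f(d,k)>0,\qquad
\text{\rm(b) } f(d,k)\le 2v_d^{-1/d}(k^{1/d}-1),\qquad
\text{\rm(c) } f(d,k)\le 2(\delta_dk/v_d)^{1/d}.
\]
\end{theorem}

\begin{theorem}[Minkowski--Hlawka; see~\cite{Rogers}]\label{thm:MH}
There is a lattice sphere packing in $\R^d$ of density at least $2^{-d}$. Consequently, by~(\ref{eq:ball}), there is a lattice $\Lambda_0$ of covolume $1$ such that the balls of radius $\sqrt d/10$ around its points are disjoint.
\end{theorem}

\section{Upper Bounds on the Error Resilience}\label{sec:upper}

The idea of the proof is to shrink all tiles at once. We equip each tile with a vector field that contracts it, and glue these fields into a map of $\R^d$ that moves points by a bounded distance. Such a map is onto, and so it must expand volume somewhere. The expansion can come only from the gluing, and we show that it is small when $t$ is large.

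\subsection{A degree argument}\label{ssec:degree}

\begin{lemma}\label{lem:degree}
Let $r,w,\gamma>0$, and let $\{A_T\}$ be a family of sets that covers $\R^d$, such that each ball $B(x,r)$ meets at most $k$ of them. Assume that for each index $T$ there is a smooth field $W_T:\R^d\to\R^d$ such that whenever $\dist(x,A_T)<r$:
\begin{itemize}
\item $|W_T(x)|\le w$ and $\operatorname{div}W_T(x)\le-\gamma$;
\item the derivative $DW_T(x)$ is symmetric, with all eigenvalues at least $-1/2$.
\end{itemize}
Then
\[
\gamma\le M\Big(1+\ln\Big(1+\frac kM\Big)\Big),\qquad\text{where}\quad M=\frac{4w}{r}.
\]
\end{lemma}

\begin{proof}
Let $\rho_T(x)=\min\{1,\dist(x,A_T)/r\}$. For $0<\mu<1$, let $W(x,\mu)$ be the average of $W_T(x)$ over all $T$ with $\rho_T(x)\le\mu$. Set
\[
W(x)=\int_0^1W(x,\mu)\,d\mu,\qquad G(x)=x+W(x).
\]
Then $|W|\le w$. The family is locally finite, so $W$ is continuous by dominated convergence.

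Given $x$, list the indices with $\rho_T(x)<1$ as $T_1,\dots,T_m$, in non-decreasing order of $\rho_T(x)$. Note that $m\le k$ and $\rho_{T_1}(x)=0$. Let $b_j=(W_{T_1}+\dots+W_{T_j})/j$, and put $\rho_{T_{m+1}}=1$. At the point $x$,
\begin{equation}\label{eq:W}
W=\sum_{j=1}^m(\rho_{T_{j+1}}-\rho_{T_j})\,b_j=b_m+\sum_{j=2}^m\rho_{T_j}\,(b_{j-1}-b_j).
\end{equation}
For a fixed list $T_1,\dots,T_m$, the right hand side is a locally Lipschitz function, and only finitely many lists occur in a bounded region. Hence, the continuous function $W$ is locally Lipschitz. Two such functions have the same derivative almost everywhere on the set where they agree. So at almost every $x$ we may differentiate~(\ref{eq:W}), and obtain
\[
DG=S+\sum_{j=2}^m(b_{j-1}-b_j)\otimes\nabla\rho_{T_j},\qquad\text{where}\quad S=I+\sum_{j=1}^m(\rho_{T_{j+1}}-\rho_{T_j})\,Db_j .
\]
The matrix $S-I$ is a convex combination of the matrices $DW_{T_j}(x)$. Thus $S$ is symmetric, its eigenvalues are at least $1/2$, and its trace is at most $d-\gamma$. It follows that $\|S^{-1}\|\le2$ and $\det S\le e^{\operatorname{tr}S-d}\le e^{-\gamma}$. Moreover, $|\nabla\rho_{T_j}|\le1/r$ and
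\[
|b_{j-1}-b_j|=|b_{j-1}-W_{T_j}|/j\le 2w/j .
\]

For any vectors $p_j,n_j$, we have $|\det(I+\sum_jp_j\otimes n_j)|\le\prod_j(1+|p_j||n_j|)$. Indeed, the determinant is the sum of all principal minors of the matrix $(\langle n_i,p_j\rangle)_{i,j}$, including the empty one, and the minor indexed by $J$ is at most $\prod_{j\in J}|p_j||n_j|$ in absolute value, by Hadamard's inequality. Therefore, almost everywhere,
\begin{equation}\label{eq:jac}
|\det DG|\le e^{-\gamma}\prod_{j=1}^k\Big(1+\frac Mj\Big).
\end{equation}

For any $y$, the map $x\mapsto y-W(x)$ has a fixed point in the closed ball of radius $w$ around $y$, by Brouwer's theorem. Hence $G(B(0,N+w))\supseteq B(0,N)$ for all $N$. By the area formula, letting $N\to\infty$, the right hand side of~(\ref{eq:jac}) is at least $1$. Thus,
\[
\gamma\le\int_0^k\ln\Big(1+\frac My\Big)dy=k\ln\Big(1+\frac Mk\Big)+M\ln\Big(1+\frac kM\Big),
\]
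and the first summand is at most $M$.
\end{proof}

For tiles of bounded diameter, it is enough to pull each tile towards one of its points.

\begin{proposition}\label{prop:diam}
Let $k\ge d$ and $0<r\le\Delta$. If $\R^d$ is covered by sets of diameter at most $\Delta$, and each ball of radius $r$ meets at most $k$ of them, then $r\le C\Delta\ln(2k/d)/d$.
\end{proposition}

\begin{proof}
Apply Lemma~\ref{lem:degree} with $A_T=T$ and $W_T(x)=(x_T-x)/2$, where $x_T\in T$. We may take $w=\Delta$ and $\gamma=d/2$. For $y=d/M=dr/(4\Delta)$, the lemma gives $y/2\le1+\ln(1+yk/d)$, and hence $y\le C\ln(2k/d)$.
\end{proof}

\subsection{An upper bound using the heat flow}\label{ssec:heat}

A tile of volume $1$ may be long and thin. To contract it, we follow the gradient of the heat that spreads out of it.

\begin{proposition}\label{prop:upper}
Let $d\ge3$ and $d\le k\le3^d$. If $\R^d$ is covered by measurable sets of volume at most $1$, and each ball of radius $t/2$ meets at most $k$ of them, then
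\[
t\le\frac{C}{\sqrt d}\,\ln\frac{2k\ln(3d)}{d}.
\]
\end{proposition}

\begin{proof}
We may assume that $t\ge1/\sqrt d$. Let $r=t/8$.

\medskip\noindent\textbf{Step 1: Cores.} For each set $T$ of the cover, let
\[
A_T=\{x:\lambda(T\cap B(x,r))\ge v_dr^d/k\},\qquad A_T^+=\{x:\dist(x,A_T)<2r\}.
\]
By the pigeonhole principle, the sets $A_T$ cover $\R^d$. If $B(x,r)$ meets $A_T$, then $B(x,2r)$ meets $T$, and so $B(x,r)$ meets at most $k$ of the sets $A_T$. For $y\in A_T^+$ we have $\lambda(T\cap B(y,3r))\ge v_dr^d/k$. Integrating over $y$ gives
\[
\lambda(A_T^+)\le3^dk\,\lambda(T)\le9^d .
\]

\noindent\textbf{Step 2: The heat flow.} Fix $T$. Let $g=e^{-d}+1_{A_T^+}$, let $Z$ be a standard Gaussian vector, and set $u(s,x)=\E\,g(x+\sqrt sZ)$ for $s>0$. Let $\nu$ be the probability measure with density $g(x+\sqrt s\,\cdot)/u(s,x)$ with respect to the law of $Z$. Differentiating the Gaussian kernel, and using the heat equation, we get
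\begin{equation}\label{eq:heat}
\nabla\ln u=\frac{\E_\nu Z}{\sqrt s},\qquad D^2\ln u=\frac{\operatorname{Cov}_\nu(Z)-I}{s},\qquad \operatorname{div}\nabla\ln u=2\partial_s\ln u-|\nabla\ln u|^2 .
\end{equation}
The density of $\nu$ is at most $2e^d$. So for $a=\E_\nu Z$, Jensen's inequality gives
\[
e^{|a|^2}\le\E_\nu e^{\langle a,Z\rangle}\le2e^de^{|a|^2/2}.
\]
Thus $|a|^2\le4d$, and $|\nabla\ln u|\le2\sqrt{d/s}$.

Let $s_0=1/(128d^2)$ and $s_1=100$. For every $x$,
\[
u(s_1,x)\le e^{-d}+9^d(200\pi)^{-d/2}\le2e^{-d}.
\]
If $\dist(x,A_T)<r$, then $B(x,r)\subseteq A_T^+$. Since $r^2\ge2ds_0$, in this case
\[
u(s_0,x)\ge\Pr[\,|Z|^2<2d\,]\ge1/2 .
\]

\noindent\textbf{Step 3: The vector fields.} Let $\ell=\ln(s_1/s_0)$, so that $\ell\le9\ln(3d)$, and define
\[
W_T(x)=\frac1{2\ell}\int_{s_0}^{s_1}\nabla\ln u(s,x)\,ds .
\]
By Step~2, $|W_T|\le20\sqrt d/\ell$. By~(\ref{eq:heat}), the matrix $DW_T$ is symmetric, with eigenvalues at least $-\frac1{2\ell}\int_{s_0}^{s_1}\frac{ds}{s}=-\frac12$. Finally, whenever $\dist(x,A_T)<r$,
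\[
\operatorname{div}W_T(x)\le\frac1\ell\ln\frac{u(s_1,x)}{u(s_0,x)}\le-\frac{d-\ln4}{\ell}\le-\frac d{2\ell}.
\]
Put $p=t\sqrt d\ge1$. Lemma~\ref{lem:degree}, with $\gamma=d/(2\ell)$ and $M=640d/(\ell p)$, yields
\[
p\le1280\Big(1+\ln\Big(1+\frac{k\ell p}{640d}\Big)\Big)\le1280\Big(1+\ln p+\ln\Big(1+\frac{k\ell}{640d}\Big)\Big).
\]
As $1280\ln p\le p/2+C$, the assertion follows.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:main}]
If $k<d^2/4$, apply Proposition~\ref{prop:upper} and the inequality $\ln y\le d(y^{1/d}-1)$. For larger $k$, we use the elementary fact that
\begin{equation}\label{eq:AB}
AB-1\le3(A-1)\qquad\text{for } A\ge1,\ \ 0<B\le\min\{A,2\}.
\end{equation}
If $k\ge d^2/4$, we may take $A=(2k/d)^{1/d}$ and $B=(d/2)^{1/d}$. Then Theorem~\ref{thm:known}(b) and~(\ref{eq:ball}) give $f(d,k)\le\sqrt d\,(AB-1)\le3\sqrt d\,(A-1)$.
\end{proof}

\subparagraph*{Discussion.} Applying~(\ref{eq:AB}) with $B=(\ln 3d)^{1/d}$ shows that the two bounds of Theorem~\ref{thm:main} have the same order for $k\ge d\ln d$. The loss for smaller $k$ comes from Step~3. The heat may escape from a thin tile gradually, over $\ell=\Theta(\log d)$ scales, and we have to average over these scales in order to keep the eigenvalues above $-1/2$.

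\section{Constructions of Error Resilient Space Partitions}\label{sec:lower}

We first show that it suffices to construct a suitable cover, whose sets need not be connected. Then we present the multi-scale construction, and deduce the lower bound of Theorem~\ref{thm:main}. The proof of Theorem~\ref{thm:asymptotic}, in Section~\ref{ssec:packing}, is independent of the rest of the section.

\subsection{From covers to connected tiles}\label{ssec:connect}

\begin{lemma}\label{lem:connect}
Let $d\ge3$. Consider a family of bounded subsets of $\R^d$, colored in $k$ colors, such that sets of the same color are disjoint and each ball of radius $1$ is contained in one of the sets. Then there is a $k$-colored tiling in which each tile is contained in one of the sets, and tiles of the same color are at distance at least $1/2$.
\end{lemma}

\begin{proof}
Take a grid of closed cubes of diameter $1/10$. For each grid cube, choose a set of the family that contains the unit ball around its center, and give the cube the color of that set. Say that two cubes are \emph{linked} if they have the same color and their centers are at distance less than $1$. The sets chosen for linked cubes intersect, and so they coincide. Hence, each connected component $K$ of the graph of links is finite, and has a single chosen set $U_K$.

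Let $S_K$ consist of the centers of the cubes in $K$ and of the segments between linked centers. Let $N_K$ be the union of the grid cubes that meet $S_K$. These cubes are connected through facets. Each point of $N_K$ is within distance $0.6$ of the center of a cube in $K$, and so $N_K\subseteq U_K$.

Let $K\neq K'$ have the same color, and let $p\in S_K$, $p'\in S_{K'}$. Write $p=\E X$ and $p'=\E X'$, where $X,X'$ are independent, and each is supported on one center or on two linked centers of its component. Then
\[
|p-p'|^2=\E|X-X'|^2-\E|X-p|^2-\E|X'-p'|^2\ge1-\tfrac14-\tfrac14 .
\]
Therefore $\dist(N_K,N_{K'})\ge1/\sqrt2-1/5\ge1/2$.

It remains to find a connected tile inside each $N_K$. Divide each grid cube into small cubes, indexed by $\{0,\dots,2k\}^d$. For $1\le j\le k$, its \emph{$j$-cross} consists of the small cubes that have at least $d-1$ coordinates equal to $2j-1$. As $d\ge3$, no small cube lies in two crosses. Each cross is connected through facets, and it is joined in this way to the $j$-crosses of the $2d$ neighboring grid cubes.

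If $K$ has color $j$, assign to $K$ the $j$-crosses of all grid cubes in $N_K$. Assign each remaining small cube to the component of the grid cube that contains it. A grid cube thus keeps its own cross, and loses some of the others. What it keeps is connected through facets. Indeed, the small cubes with at least two even coordinates lie in no cross, and are connected to each other since $d\ge3$. Any other kept cube can be joined to them by changing odd coordinates by $1$, which never leads into a new cross. Hence, the small cubes assigned to $K$ form a connected tile inside $N_K$.
\end{proof}

\subsection{The multi-scale tiling}\label{ssec:multi}

The following is the main step in the proof of Theorem~\ref{thm:main}. The case of $d+1$ colors is $q=1$.

\begin{proposition}\label{prop:lower}
There is an absolute constant $d_0$ such that for all integers $d\ge d_0$ and $1\le q\le e^d$,
\[
f(d,q(d+1))\ge c\,\frac{\ln(2q)}{\sqrt d}.
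\]
\end{proposition}

\subparagraph*{Informal description of the tiling.} Let $q=1$, and rescale so that the desired separation is $1$. Each color has a random partition at each level $m$, whose cells have a volume proportional to $2^{md}$. A given point is near a wall of this partition with probability about $2^{-m}$. Hence, the points that are near the level-$m$ walls of $d$ colors have density about $2^{-md}$. This exactly cancels the volume of a cell, and so we can afford to use the cells of level $m+1$ around these points. At a high enough level, no point at all is near the walls of all $d+1$ colors.

The difficulty is that a color needs a new wall wherever it passes from one level to another. We stagger these walls, so that few colors change level at the same place. At the high levels, the colors change one at a time. This is slow, and by itself it would make the tiles too thick. At the lowest $O(\log d)$ levels, we let many colors change together, which trims the tiles down to the right volume.

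\subparagraph*{Parameters.} We divide the colors into $n=d+1$ \emph{groups} of $q$ colors each, and set
\[
L=d^2,\qquad b=\lceil10\ln d\rceil,\qquad a=\frac{6d}{\ln(2q)}\ge3,\qquad \Lambda=\frac{10a}{\sqrt d}\,\Lambda_0,
\]
where $\Lambda_0$ is given by Theorem~\ref{thm:MH}. The balls of radius $a$ around the points of $\Lambda$ are disjoint, and the covolume of $\Lambda$ is
\[
V=\big(60\sqrt d/\ln(2q)\big)^d\le(90\sqrt d)^d .
\]
We take $d_0$ so large that for $d\ge d_0$,
\begin{equation}\label{eq:large}
2b^3\le n,\qquad 3b^4+3nL+1\le d^4,\qquad 2^{n-L}(90\sqrt d)^d<v_d/4 .
\end{equation}

\subsubsection{The random partitions}

Fix a level $1\le m\le L$. Choose independent uniform points $z_1,z_2,\dots$ in the torus $\R^d/2^m\Lambda$. The \emph{cells} are the balls of radius $2^ma$ around the lifts of $z_j$ to $\R^d$, from which the balls around the lifts of $z_1,\dots,z_{j-1}$ are removed. Almost surely, the cells form a $2^m\Lambda$-periodic partition of $\R^d$. Each cell projects injectively to $\R^d/2^s\Lambda$, for every $s\ge m$. The \emph{depth} of a point is its distance to the complement of its cell. It is a $1$-Lipschitz function of the point.

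We take such a partition for each color and each level, all independently. Let $\theta_{m,i}(x)$ be the largest depth of $x$ in the $q$ level-$m$ partitions of group $i$. The functions $\theta_{m,i}$ are independent, $1$-Lipschitz and $2^m\Lambda$-periodic.

\begin{lemma}\label{lem:depth}
For all $x\in\R^d$ and $r>0$, we have $\Pr[\theta_{m,i}(x)\le r]\le2^{-m}r$.
\end{lemma}

\begin{proof}
Let $R=2^ma$. If $r\ge R/2$, the bound exceeds $1$, so assume that $r<R/2$. In a single partition, consider the first $j$ for which a ball around a lift of $z_j$ meets $B(x,r)$. Then $z_j$ is uniform in the projection of $B(x,R+r)$. If it lies in the projection of $B(x,R-r)$, then $B(x,r)$ is contained in one cell. This has probability at least $\big(\frac{R-r}{R+r}\big)^d\ge e^{-y}$, where $y=3dr/R$. By independence and by continuity in $r$,
\[
\Pr[\theta_{m,i}(x)\le r]\le(1-e^{-y})^q .
\]
As $2y/\ln(2q)=2^{-m}r$, it remains to check that $(1-e^{-y})^q\le y/\ln z$ for $z=\sqrt{2q}$. This is clear if $y\ge\ln z$. Otherwise $e^{-y}\ge1/z$, and $(1-e^{-y})^q\le y\,e^{-(q-1)/z}$. Here $e^{(q-1)/z}\ge1+z/2-1/z\ge\ln z$.
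\end{proof}

\begin{lemma}\label{lem:top}
With probability at least $3/4$,
\begin{equation}\label{eq:top}
\max_i\theta_{L,i}(x)>1\qquad\text{for all }x\in\R^d .
\end{equation}
\end{lemma}

\begin{proof}
The set $\{\max_i\theta_{L,i}\le2\}$ has expected volume at most $V2^{Ld}(2^{1-L})^{n}=V2^{n-L}<v_d/4$ in the torus $\R^d/2^L\Lambda$. If~(\ref{eq:top}) fails at $x$, then this set contains $B(x,1)$, which projects injectively to the torus. Now apply Markov's inequality.
\end{proof}

\subsubsection{Choosing the levels}

Fix partitions that satisfy~(\ref{eq:top}). A \emph{level assignment} is a tuple $\varphi=(\varphi_1,\dots,\varphi_n)$ of Borel functions from $\R^d$ to $\{1,\dots,L\}$. Group $i$ is \emph{steady} at $x$ if $\varphi_i$ is constant on $B(x,1)$. It is \emph{safe} at $x$ if it is steady at $x$ and $\theta_{\varphi_i(x),i}(x)>1$. We construct level assignments $\varphi^b,\varphi^{b-1},\dots,\varphi^1$, where $\varphi^m$ takes only values that are at least $m$.

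\subparagraph*{The high levels.} For $b\le m<L$, let $Y_m$ be the set of points $x$ for which at least $d$ groups $i$ satisfy $\min\{\theta_{m,i}(x),\theta_{m+1,i}(x)\}\le1$. Define
\[
h(x)=\max\Big\{b,\ \max_{b\le m<L}\Big(m+1-\frac{\dist(x,Y_m)}{3n}\Big)\Big\},\qquad
\varphi_i^b(x)=\Big\lfloor h(x)+\frac{i-1/2}{n}\Big\rfloor .
\]
Note that $b\le h\le L$ and $\lfloor h\rfloor\le\varphi_i^b\le\lceil h\rceil$.

\subparagraph*{The low levels.} For $m=b-1,\dots,1$, let $u_m=1+n/m^3$. Call group $i$ \emph{$m$-good} at $x$ if it is safe at $x$ for $\varphi^{m+1}$, and $\theta_{m,i}(x)>1$. Let $Z_m$ be the set of points at which at most $u_m$ groups are $m$-good. Define
\[
\varphi_i^m(x)=\begin{cases}\varphi_i^{m+1}(x)&\text{if }\dist(x,Z_m)<1+2im^3/n,\\ m&\text{otherwise.}\end{cases}
\]
We record three immediate facts. First, $\varphi_i^m\le\varphi_i^{m+1}$. Second, $Z_1=\R^d$. Third,
\begin{equation}\label{eq:far}
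\dist(x,Z_m)\ge3m^3\quad\Longrightarrow\quad\varphi_i^m(x)=m\ \text{ for all }i .
\end{equation}
Let $U_b=1$, and $U_m=U_{m+1}+u_m$ for $m<b$. By~(\ref{eq:large}), for $m<b$ we have
\[
U_m\le b+n\sum_{j\ge m}j^{-3}\le\frac{2n}{m^2}.
\]

\begin{lemma}\label{lem:safe}
Let $1\le m\le b$ and $x\in\R^d$. For the assignment $\varphi^m$, some group is safe at $x$, and at most $U_m$ groups are not steady at $x$.
\end{lemma}

\begin{proof}
We begin with $m=b$. On $B(x,1)$, the function $h$ differs from $h(x)$ by less than $1/(3n)$. The values of $h$ at which some $\varphi_i^b$ jumps are $1/n$ apart, and each of them belongs to a single group. So at most one group is not steady.

If $h(x)=L$, then all $\varphi_i^b$ equal $L$ on $B(x,1)$, and~(\ref{eq:top}) provides a safe group. Otherwise, let $\tau=\lfloor h(x)\rfloor$. Since $h(x)<\tau+1$, we have $x\notin Y_\tau$. Thus, at least two groups $i$ have both $\theta_{\tau,i}(x)>1$ and $\theta_{\tau+1,i}(x)>1$. One of them is steady, and it is safe because $\varphi_i^b(x)\in\{\tau,\tau+1\}$.

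Now let $m<b$, and assume the assertion for $m+1$. On $B(x,1)$, the function $\dist(\cdot,Z_m)$ varies in an interval of length $2$, or is identically $\infty$. Hence, for all but at most $u_m$ groups $i$, one of the two cases in the definition of $\varphi_i^m$ holds throughout $B(x,1)$. Such a group is steady if it was steady for $\varphi^{m+1}$, which gives the bound $U_m$. It is also safe if it is $m$-good at $x$. If $x\notin Z_m$, then more than $u_m$ groups are $m$-good, and so one of them is safe. If $x\in Z_m$, then $\varphi^m=\varphi^{m+1}$ on $B(x,1)$, and a group that was safe remains safe.
\end{proof}

\subsubsection{The volume of the tiles}

We show that a high level is used only at points which are near many walls. For $2\le s\le L$, let $s'=\min\{s,b\}$, and let
\[
(N_s,\varrho_s)=\begin{cases}\big(2n/(s-1)^2,\ 4s^4\big)&\text{if }s\le b,\\ (1,\ d^4)&\text{if }s>b.\end{cases}
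\]
Let $E_s$ be the set of points $x$ that satisfy the following two conditions.
\begin{itemize}
\item[(A)] For each $1\le m<s'$, at least $n-2n/m^2$ groups $i$ have $\min_{m\le\tau\le s}\theta_{\tau,i}(x)\le4m^4$.
\item[(B)] At least $n-N_s$ groups $i$ have $\min\{\theta_{s-1,i}(x),\theta_{s,i}(x)\}\le\varrho_s$.
\end{itemize}
The definition involves only levels up to $s$, and so $E_s$ is $2^s\Lambda$-periodic.

\begin{lemma}\label{lem:witness}
For every $x\in\R^d$ there is an $s$ such that $x\in E_s$ and $\varphi_i^1(x)\le s$ for all $i$.
\end{lemma}

\begin{proof}
Let $R_m=\sum_{j\le m}3j^3\le3m^4$. We first make an observation. Suppose that $m<b$, that $y\in Z_m$ satisfies $|x-y|<R_m$, and that $\varphi_i^{m+1}(y)\le s$ for all $i$. At most $u_m$ groups are $m$-good at $y$, and at most $U_{m+1}$ groups are not steady at $y$ for $\varphi^{m+1}$. Each of the other groups, of which there are at least $n-U_m$, has $\theta_{\tau,i}(y)\le1$ for $\tau=m$ or for $\tau=\varphi_i^{m+1}(y)$. Then $\theta_{\tau,i}(x)\le R_m+1\le4m^4$. Thus, the requirement of (A) holds for this $m$. Note also that for $s\le b$, condition (B) follows from (A) with $m=s-1$.

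\medskip\noindent\textbf{Case 1:} $\dist(x,Z_s)\ge R_s$ for some $s<b$. Take the least such $s$. As $Z_1=\R^d$, we have $s\ge2$. For each $m<s$, choose $y_m\in Z_m$ with $|x-y_m|<R_m$. The points $x,y_1,\dots,y_{s-1}$ are all at distance at least $R_s-R_{s-1}=3s^3$ from $Z_s$. By~(\ref{eq:far}), all $\varphi_i^s$ equal $s$ at these points. Hence $\varphi_i^1(x)\le s$ and $\varphi_i^{m+1}(y_m)\le s$, and the observation shows that $x\in E_s$.

\medskip\noindent\textbf{Case 2:} There is no such $s$. For each $m<b$, choose $y_m\in Z_m$ with $|x-y_m|<R_m$. Let $H$ be the maximum of $\lceil h\rceil$ over the points $x,y_1,\dots,y_{b-1}$. All $\varphi_i^b$ are at most $H$ at these points. So for every $s\ge H$, condition (A) holds and $\varphi_i^1(x)\le s$. If $H=b$, we take $s=b$.

If $H>b$, then one of these points, say $y$, has $h(y)>H-1\ge b$. By the definition of $h$, there is an $s$ with $H\le s\le L$ and $\dist(y,Y_{s-1})<3nL$. Then $\dist(x,Y_{s-1})<3b^4+3nL$. By~(\ref{eq:large}) and the definition of $Y_{s-1}$, condition (B) holds for this $s$.
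\end{proof}

We now return to the random partitions, without conditioning on~(\ref{eq:top}). The sets $E_s$ are defined in any case.

\begin{lemma}\label{lem:rare}
For all $x\in\R^d$ and $2\le s\le L$, we have $\Pr[x\in E_s]\le C^n2^{-sd}$.
\end{lemma}

\begin{proof}
Let $\alpha=3/2$ and $\beta=2^s\alpha^{-s'}$, so that $1\le\beta\le2^s$. For each group $i$ and each $1\le\tau\le s$, let
\[
c_{\tau,i}=\#\{m:\ 1\le m<s',\ m\le\tau,\ \theta_{\tau,i}(x)\le4m^4\}.
\]
Let $e_{\tau,i}=1$ if $\tau\ge s-1$ and $\theta_{\tau,i}(x)\le\varrho_s$, and $e_{\tau,i}=0$ otherwise. The variables $X_{\tau,i}=\alpha^{c_{\tau,i}}\beta^{e_{\tau,i}}$ are independent. Denote their product by $X$.

Suppose that $x\in E_s$. By (A), $\sum c_{\tau,i}\ge\sum_{m<s'}(n-2n/m^2)\ge n(s'-5)$. By (B), $\sum e_{\tau,i}\ge n-N_s$. Hence,
\[
X\ge\alpha^{n(s'-5)}\beta^{\,n-N_s}\ge\alpha^{-5n}\,2^{s(n-N_s)}\ge C^{-n}2^{sd}.
\]
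The last inequality holds since $sN_s\le4n$ for $s\le b$, and $n-N_s=d$ for $s>b$. By Markov's inequality, it remains to show that $\E X\le C^n$.

If $m$ is the least index counted in $c_{\tau,i}$, then $c_{\tau,i}\le\min\{\tau,s'\}-m+1$. So by Lemma~\ref{lem:depth},
\[
\E\big[\alpha^{c_{\tau,i}}1_{\{c_{\tau,i}>0\}}\big]\le\sum_{m\ge1}4m^42^{-\tau}\alpha^{\min\{\tau,s'\}-m+1}\le C\,2^{-\tau}\alpha^{\min\{\tau,s'\}} .
\]
For $\tau\le s-2$, this gives $\E X_{\tau,i}\le1+C(3/4)^\tau$. For $\tau\in\{s-1,s\}$, it gives
\[
\E X_{\tau,i}\le1+\beta\,2^{-\tau}\big(C\alpha^{s'}+\varrho_s\big)\le1+2C+2\varrho_s\alpha^{-s'} .
\]
The last term is bounded by an absolute constant: for $s\le b$ it equals $8s^4\alpha^{-s}$, and for $s>b$ we have $\alpha^b\ge d^4$. Therefore $\prod_\tau\E X_{\tau,i}\le C$ for each group $i$, and $\E X\le C^n$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
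Let $V_s$ be the volume of $E_s$ in the torus $\R^d/2^s\Lambda$. By Lemma~\ref{lem:rare}, $\E V_s\le C^nV$. By Markov's inequality and Lemma~\ref{lem:top}, we can fix partitions that satisfy both~(\ref{eq:top}) and
\[
\sum_{s=2}^LV_s\le4LC^nV .
\]
Let $\varphi=\varphi^1$. For each color, belonging to group $i$, say, give this color to all the sets
\[
Q\cap\{\varphi_i=m\},
\]
where $1\le m\le L$ and $Q$ is a cell in the level-$m$ partition of that color. These sets are bounded, and sets of the same color are disjoint. If group $i$ is safe at $x$, then $B(x,1)$ is contained in one of the sets of that group. So by Lemma~\ref{lem:safe}, each unit ball is contained in one of our sets.

By Lemma~\ref{lem:witness}, the set $Q\cap\{\varphi_i=m\}$ is contained in $\bigcup_{s\ge m}(Q\cap E_s)$. For $s\ge m$, the cell $Q$ projects injectively to $\R^d/2^s\Lambda$, and so $\lambda(Q\cap E_s)\le V_s$. Hence, each of our sets has volume at most
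\[
4LC^nV\le\big(C'\sqrt d/\ln(2q)\big)^d,
\]
for an absolute constant $C'$. Apply Lemma~\ref{lem:connect}, and scale the resulting tiling by $\ln(2q)/(C'\sqrt d)$.
\end{proof}

\subparagraph*{Discussion.} The assumption $n\ge d+1$ is what makes Lemma~\ref{lem:top} work, as the extra group contributes the factor $2^{-L}$. The construction is not explicit, and it relies on the normalization by volume: our bound on the diameter of a tile is only $2^{O(d^2)}$.

\subsection{An arbitrary number of colors}\label{ssec:allk}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:main}]
Assume first that $k\ge20^d$, and let
\[
t=\sqrt d\,(k^{1/d}/5-2)\ge\sqrt d\,k^{1/d}/10 .
\]
In the tiling by unit cubes, the number of cubes at distance less than $t$ from a given cube, including itself, is at most $v_d(t+2\sqrt d)^d\le k$. So the cubes can be colored greedily in $k$ colors with separation $t$. This suffices, as $(2k/d)^{1/d}\le2k^{1/d}$.

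Now let $k<20^d$. The finitely many pairs $(d,k)$ with $d<d_0$ are handled by Theorem~\ref{thm:known}(a). For $d\ge d_0$, let $q=\min\{\lfloor k/(d+1)\rfloor,\lfloor e^d\rfloor\}$. In both cases $2k/d\le(2q)^3$, and so Proposition~\ref{prop:lower} gives $f(d,k)\ge c\ln(2k/d)/\sqrt d$. Finally, as $(2k/d)^{1/d}\le20$, we have $(2k/d)^{1/d}-1\le20\ln(2k/d)/d$.
\end{proof}

\subsection{Tilings based on arbitrary sphere packings}\label{ssec:packing}

We would like each color class to be a translate of a dense packing. For a packing that is not a lattice, such translates need not tile the space. We therefore use all the translates, and let them share each cube of a fine grid equally.

\medskip
\begin{proof}[Proof of Theorem~\ref{thm:asymptotic}]
The upper bound is Theorem~\ref{thm:known}(c). For the lower bound, fix $0<\varepsilon<1$. Take a nearly optimal packing by balls of diameter $1$, keep the balls that lie in a suitable large cube of side $P$, and repeat them periodically. The centers form a $P\Z^d$-periodic set with pairwise distances at least $1$, which has $N$ points per period, where
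\[
N/P^d\ge(1-\varepsilon)\,2^d\delta_d/v_d .
\]
Choose an integer $J$ such that the grid of side $P/J$ has cubes of diameter at most $\varepsilon/2$. Choose, periodically, a grid cube that contains each center. The chosen cubes are at distance at least $1-\varepsilon$ from each other, and they form a set $\mathcal X\subseteq(\Z/J\Z)^d$ of $N$ residue classes.

Given $k\ge J^d$, let $q=\lfloor k/J^d\rfloor$. The colors are the pairs $(v,j)$, where $v\in(\Z/J\Z)^d$ and $1\le j\le q$. Each grid cube belongs to $\mathcal X+v$ for exactly $N$ values of $v$. Cut it into $Nq$ congruent slabs, and give them the $Nq$ corresponding colors $(v,j)$. Two slabs of color $(v,j)$ lie in distinct cubes of $\mathcal X+v$, and so they are at distance at least $1-\varepsilon$. Each slab has volume $P^d/(J^dNq)$. After rescaling, we obtain
\[
f(d,k)\ge(1-\varepsilon)\Big(\frac{NJ^dq}{P^d}\Big)^{1/d}\ge2(1-\varepsilon)^2\Big(\frac{\delta_d}{v_d}\Big)^{1/d}(k-J^d)^{1/d}.
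\]
Letting $k\to\infty$ and then $\varepsilon\to0$ completes the proof.
\end{proof}

\section{Open problems}\label{sec:open}

Theorem~\ref{thm:main} leaves a gap of at most $O(\log\log d)$, and only for $k<d\ln d$. We conjecture that its lower bound is tight throughout, and in particular that $f(d,d+1)=\Theta(1/\sqrt d)$. By Proposition~\ref{prop:diam}, a counterexample would have to use tiles whose diameter is much larger than $\sqrt d$.

It is also natural to ask what $d+1$ colors can achieve when the tiles have diameter at most $1$. The constructions based on cubes give $t=\Omega(d^{-3/2})$, and Proposition~\ref{prop:diam} gives $t=O(1/d)$. Our construction does not apply in this setting. Finally, it would be interesting to find a tiling with $d+1$ colors and $t=\Omega(1/\sqrt d)$ in which the tile of a given point can be computed efficiently.

\end{document}
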